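\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{\vspace{-1cm}On the Exponent for Powers of Paths in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Although every tournament has a directed Hamilton path, the powers of paths that it contains may be much shorter. The $k$-th power of a directed path of length $\ell$ is the digraph on $v_0,\dots,v_\ell$ with an edge from $v_i$ to $v_j$ whenever $0<j-i\le k$. Write $\ell(n,k)$ for the largest $\ell$ such that this digraph appears in all tournaments on $n$ vertices.

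The study of this function was started by Yuster \cite{yuster}, who showed that $\ell(n,2)\ge n^{0.295}$ and that $\ell(n,k)\le kn/2^{k/2}$ for infinitely many $n$. Gir\~ao \cite{girao} obtained $\ell(n,k)\ge n^{1-o(1)}$ for fixed $k$, and Kor\'andi and Scott \cite{ks} found the first linear lower bound. Dragani\'c, Munh\'a Correia and Sudakov \cite{dms} then proved that $\ell(n,k)\ge n/2^{6k+7}$. The best published bounds, due to Dragani\'c et al.\ \cite{ten}, are
\[
\frac{n}{k\,2^{4k+6}}\le \ell(n,k)\le \frac{k(k+1)n}{2^k},
\]
the second one for $n\ge k(k+1)2^k$. These authors observed that their lower bound can be optimized to about $n/2^{3.9k}$, and raised the problem of finding the right constant in the exponent.\footnote{In \cite{gks} their lower bound is quoted in the form $n/2^{(2+o(1))k}$. Theorem~\ref{thm:main} is exponentially stronger than this form as well.}

The proofs in \cite{dms,ten} produce a sequence of transitive $k$-sets, each dominating the next. Two consecutive sets form a transitive tournament on $2k$ vertices. Hence a bound $n/C^k$ with $C<4$ for this structure would give a transitive subtournament on $(1+c)\log_2 n$ vertices in every $n$-vertex tournament, for some $c>0$, which is a long-standing open problem of Erd\H{o}s and Moser \cite{em}. By embedding a sparser structure we pass the barrier at $4^k$, and bring the constant in the exponent down to $\log_2 3.59<1.844$. We do not reach the constant $1$ of the upper bound.

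\begin{thm}\label{thm:main}
For all sufficiently large $k$ and all $n\ge2$ we have $\ell(n,k)\ge n/3.59^{k}$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}

Our path will consist of transitive blocks $X_1,X_2,\dots$ of about $m=k/1.3$ vertices, where $X_i$ dominates $X_{i+1}$ and the last $0.3m$ vertices of $X_i$ dominate $X_{i+2}$. While choosing $X_i$ we keep candidate sets $A,B,C$ for $X_i,X_{i+1},X_{i+2}$. The difficulty is that passing to the out-neighbourhood of a vertex in both $B$ and $C$ may lower the density from $B$ to $C$. We compensate using the vertices of $X_i$ that are not required to dominate $C$: we shrink $C$ so that they have \emph{fewer} out-neighbours in it than usual. To first order the two effects cancel. Altogether $C$ shrinks by a factor of about $2^{0.396m}$, so candidate sets of initial size about $2^{2.396m}<3.59^k$ suffice.

The higher-order effects are small unless some density can be increased cheaply. This dichotomy is modelled on the density-boost steps of Campos, Griffiths, Morris and Sahasrabudhe \cite{cgms}; see also \cite{fwz} for vertex-by-vertex embeddings of blow-ups. The use of an ordering with the most forward edges comes from \cite{dms,ten}, and regular pairs were applied to this problem in \cite{girao}.

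Logarithms are in base $2$, and $H$ is the binary entropy function. For disjoint sets $X,Y$, let $d(X,Y)$ be the proportion of pairs in $X\times Y$ that are directed from $X$ to $Y$. We write $X\Rightarrow Y$ if all of them are. A subset $X'\subseteq X$ is \emph{$\rho$-large} if $|X'|\ge\rho|X|$. The pair $(X,Y)$ is \emph{$\xi$-regular} if $|d(X',Y')-d(X,Y)|\le\xi$ for all $\xi$-large $X'\subseteq X$ and $Y'\subseteq Y$. In that case fewer than $\xi|X|$ vertices $x\in X$ have $d(x,Y)<d(X,Y)-\xi$. Moreover, for $\rho\ge\xi$, any two $\rho$-large subsets form a $(2\xi/\rho)$-regular pair whose density is within $\xi$ of $d(X,Y)$. We call this last fact \emph{slicing}.

We start with a standard lemma, whose first part is a form of the regularity lemma of Duke, Lefmann and R\"odl \cite{dlr}.

\begin{lem}\label{lem:reg}
For every $0<\xi\le1/3$ there is $0<\rho(\xi)\le\xi$ with the following properties.
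\begin{itemize}
\item[(a)] Given at most four disjoint non-empty sets $S_i$ and weights $w_{ij}\in[0,1]$ for $i<j$, there are $\rho(\xi)$-large $S_i'\subseteq S_i$ such that all pairs $(S_i',S_j')$ are $\xi$-regular and $\sum w_{ij}d(S_i',S_j')\ge\sum w_{ij}d(S_i,S_j)-\xi$.
\item[(b)] Given disjoint non-empty sets $X$ (the centre) and $Y_1,\dots,Y_r$, where $r\le3$ and $d(x,Y_j)\ge q_j$ for all $x\in X$ and all $j$, there are $\rho(\xi)$-large subsets such that each $(X',Y_j')$ is $\xi$-regular with density at least $q_j-\xi$. The same holds with the direction of any of the pairs reversed.
\end{itemize}
\end{lem}

\begin{proof}
For (a), consider $\sum_{i<j}(w_{ij}d_{ij}+\frac{\xi}{6}d_{ij}^2)\le7$, where $d_{ij}=d(S_i,S_j)$. If $(S_i,S_j)$ is not $\xi$-regular, then by averaging this is witnessed by sets of sizes $\lceil\xi|S_i|\rceil$ and $\lceil\xi|S_j|\rceil$. They split each of $S_i,S_j$ into at most two $\xi$-large parts. Replace each of the two sets, independently, by the part containing a random vertex. This preserves the expectation of every density and raises that of $d_{ij}^2$ by at least $\xi^4$. So some choice raises our sum by $\xi^5/6$, and after at most $42\xi^{-5}$ repetitions we have the required sets.

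For (b), apply (a) to $(X,Y_1)$, then to the resulting subset of $X$ and $Y_2$, and so on. Take each regularity parameter much smaller than the next, so that the earlier pairs survive by slicing.
\end{proof}

The next lemma provides the initial candidate sets.

\begin{lem}\label{lem:chain}
For every $\xi>0$ there is $K_0$ such that, for every positive integer $N$, each tournament on $n$ vertices contains $\lfloor n/(K_0N)\rfloor$ disjoint sets $V_1,V_2,\dots$ of size at least $N$ with the following properties:
\begin{itemize}
\item all pairs $(V_i,V_{i+1})$ and $(V_i,V_{i+2})$ are $\xi$-regular with density at least $1/2-\xi$;
\item $d(v,V_{i+2})\ge1/2-\xi$ for every $v\in V_i$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\xi_1\ll\xi_2\ll\xi_3\ll\xi$, put $h=\lceil1/\xi_1\rceil$, and let $N_0$ be a large constant multiple of $N$. Take an ordering of the vertices with the most forward edges and cut it into intervals of size $N_0$, ignoring the remainder. Each vertex dominates at least half of any segment starting right after it, or else we could move it to the end of that segment. Hence it has at least $(h-1)N_0/2$ out-neighbours in the $h$ intervals following its own.

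Let $P_1$ be the first interval. Given a $\rho(\xi_1)$-large subset $P_i$ of an interval, split it as evenly as possible into $P_i',P_i''$ with $d(P_i',P_i'')\ge1/2$. The set $Q$ of all $v\in P_i''$ with $d(P_i',v)\ge1/2-\xi_1$ is $\xi_1$-large in $P_i''$, and $d(Q,J)\ge1/2-\xi_1$ for one of the next $h$ intervals $J$. Lemma~\ref{lem:reg}(a) gives $\rho(\xi_1)$-large sets $Q_i\subseteq Q$ and $P_{i+1}\subseteq J$ forming a $\xi_1$-regular pair of density at least $1/2-2\xi_1$. Continue until fewer than $h$ intervals remain.

Now apply Lemma~\ref{lem:reg}(a) with parameter $\xi_2$ to each pair $(P_i',Q_i)$. By slicing, this turns $P_1',Q_1,P_2',Q_2,\dots$ into a sequence $U_1,U_2,\dots$ whose consecutive pairs are $\xi_2$-regular with density at least $1/2-2\xi_2$. Split each $U_j$ evenly into a pair of density at least $1/2$, and apply the lemma with parameter $\xi_3$ to get $V_{2j-1},V_{2j}\subseteq U_j$. All pairs $(V_i,V_{i+1})$ and $(V_i,V_{i+2})$ are then $\xi_3$-regular with density at least $1/2-2\xi_3$. Finally, delete from each $V_i$ the fewer than $\xi_3|V_i|$ vertices $v$ with $d(v,V_{i+2})<1/2-3\xi_3$.
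\end{proof}

From now on $f=3/10$, $p\in(1/3,1/2]$ is fixed, and
\[
\beta=\log(1/p),\qquad \gamma=H(f)-pH(f/p).
\]
Note that $\beta<2$ and $\gamma<1$, and that both expressions decrease as the argument $p\in(f,1]$ increases.

We build each block from both ends, a bounded number of vertices at a time. Given disjoint sets $A,B,C$, a \emph{step} consists of a transitive set $X\subseteq A$ and non-empty sets $A'\subseteq A\setminus X$, $B'\subseteq B$, $C'\subseteq C$ with $X\Rightarrow B'$, and is of one of two kinds. In a \emph{left} step $X\Rightarrow A'$, and we put $r=0$. In a \emph{right} step $A'\Rightarrow X\Rightarrow C'$, and we put $r=|X|$. The following lemma contains the cancellation described above.

\begin{lem}\label{lem:step}
For every $K\ge1$ there are $t\in\mathbb N$ and $\zeta>0$ such that the following holds for all large $m$. Let $A,B,C$ be disjoint sets of size at least $m^2$, let $w_1,w_2,w_3\in[1/K,K]$, and for subsets $A',B',C'$ put
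\[
\Psi=w_1\big(d(A',B')-d(A,B)\big)+w_2\big(d(A',C')-d(A,C)\big)+w_3\big(d(B',C')-d(B,C)\big).
\]
Suppose that
\begin{itemize}
\item[(a)] for $S\in\{B,C\}$, the density $q_S=d(A,S)$ is at least $p$, and both $\E_{x\in A}|d(x,S)-q_S|$ and $\E_{y\in S}|d(A,y)-q_S|$ are at most $\zeta$;
\item[(b)] $\Psi\le\frac Km\log\frac{|A||B||C|}{|A'||B'||C'|}$ whenever $A',B',C'$ are $m^{-5}$-large.
\end{itemize}
Then for any $a_1,\dots,a_4\in[0,K]$ there is a step with $|X|=t$ and $m^{-5}$-large $A',B',C'$ for which
\[
Z:=m\Psi+a_1\Big(t-\log\tfrac{|A|}{|A'|}\Big)+a_2\Big(\beta t-\log\tfrac{|B|}{|B'|}\Big)+a_3\Big(\gamma t-\log\tfrac{|C|}{|C'|}\Big)+a_4(r-ft)\ge-\frac t4 .
\]
\end{lem}

\begin{proof}
We construct a random step with $\E Z\ge-O(\log t)$. Constants in $O(\cdot)$ depend only on $K$, those in $O_t(\cdot)$ also on $t$, and $o(1)$ tends to zero as $\zeta\to0$ and $m\to\infty$ with $K,t$ fixed. Norms are taken with respect to uniform probability measures.

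\medskip\noindent\emph{Consequences of (b).}
Let $W(x,y)$ be the indicator that $x$ dominates $y$. On each of the three products $S\times S'=A\times B$, $A\times C$, $B\times C$ define
\[
G(x,y)=W(x,y)-d(x,S')-d(S,y)+d(S,S').
\]
Then $|G|\le2$, and all rows and columns of $G$ have mean zero. Let $\lambda(v)$ be the value of $\Psi$ when the set containing $v$ is replaced by $\{v\}$ and the other two sets are unchanged. Writing $\lambda(X)$ and $G(X,Y)$ for averages, we have
\begin{equation}\label{eq:split}
\Psi=\lambda(A')+\lambda(B')+\lambda(C')+w_1G(A',B')+w_2G(A',C')+w_3G(B',C').
\end{equation}
Deleting one vertex $v$ from its set $S$ gives $\Psi=-\lambda(v)/(|S|-1)$. So (b) implies that $\lambda(v)\ge-2K/m$ for all $v$.

Regard $G$ as an operator, $(Gu)(x)=\E_yG(x,y)u(y)$. We claim that on each of the three products, both for $G$ and for its transpose,
\begin{equation}\label{eq:norm}
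\|Gu\|_4=O(\|u\|_\infty/m)\qquad\text{and}\qquad\|Gu\|_1=O(\|u\|_2/m).
\end{equation}
The second bound follows from the first by duality. For the first, by convexity it suffices to treat $u=1_Y$, say with $Y\subseteq B$ and $x\in A$. If $Y$ is not $m^{-5}$-large, then $|Gu|\le2m^{-5}$. Otherwise, by (b), \eqref{eq:split} and the bound on $\lambda$, the average of $Gu$ over any $m^{-5}$-large $X\subseteq A$ is
\[
\frac{|Y|}{|B|}\,G(X,Y)\le\frac{|Y|}{|B|}\cdot\frac{K^2}{m}\Big(4+\log\frac{|A||B|}{|X||Y|}\Big)\le\frac{K^2}{m}\Big(5+\log\frac{|A|}{|X|}\Big).
\]
So for $j\ge0$ we have $Gu>K^2(5+j)/m$ on at most a $\max(2^{-j},m^{-5})$ proportion of $A$. The same holds for $-Gu=G1_{B\setminus Y}$. As $|Gu|\le2$, the fourth moment of $Gu$ is $O(m^{-4})$, which proves \eqref{eq:norm}.

For $S\in\{B,C\}$ put $c_S(x,x')=\E_{y\in S}G(x,y)G(x',y)$ and $c_S^*(y,y')=\E_{x\in A}G(x,y)G(x,y')$. By \eqref{eq:norm},
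\begin{equation}\label{eq:cov}
\|c_S\|_4,\ \|c^*_S\|_4=O(1/m).
\end{equation}
In particular, the $L^2$ operator norm of $G$ on $A\times S$ is at most $\|c_S\|_2^{1/2}=O(m^{-1/2})$. Again by \eqref{eq:norm}, the function
\[
g(x)=\E_{y\in B,\,y'\in C}\,G(x,y)G(y,y')G(x,y')
\]
is $O(1/m)$ on $A$. Fix a $(1/t)$-large set $U\subseteq A$ on which $g$ varies by $O(1/(tm))$.

\medskip\noindent\emph{Choosing $X$ and $A'$.}
We make a right step with probability $f$ and a left step otherwise. We describe the choice for a left step. For a right step the edges inside $U$ are used in the opposite direction, and the same estimates hold.

Put $\tau=t^6$ and take a uniformly random subset of $U$ of size $t^42^\tau$. Any $2^\tau$ vertices contain a transitive $\tau$-set, so we can cover all but at most $2^\tau$ vertices of this subset by disjoint transitive $\tau$-sets. Let $P$ be a random one of them, and denote its law by $\Prob_0$. A random element of $P$ has density at most $1+2t^{-4}$ with respect to the uniform measure on $U$.

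For $z\in U$ let $\pi=\pi(P,z)$ be the proportion of vertices of $P$ that dominate $z$. We choose the pair $(P,z)$ with probability
\[
\Prob_0(P)\cdot\frac{1}{|U|}\cdot\frac{\pi\,1_{\{\pi\ge t^{-4}\}}}{\nu},
\]
where the normalizing constant is $\nu=1/2+O(t^{-4})$. Then we let $X=\{x_1,\dots,x_t\}$ be a uniformly random $t$-set of in-neighbours of $z$ in $P$, listed in random order, and set
\[
A'=\{z'\in U:\ X\Rightarrow z',\ \pi(P,z')=\pi\}.
\]
Given $(P,X,\pi)$, the vertex $z$ is uniform on $A'$. The probability of the triple $(P,X,\pi)$ is $\Prob_0(P)\frac{|A'|}{|U|}\frac{\pi}{\nu}\binom{\pi\tau}{t}^{-1}$, and therefore
\[
\E\Big[\frac{|U|}{|A'|}\binom{\pi\tau}{t}\Big]\le3\tau\binom{\tau}{t}.
\]
We also have $\binom{\pi\tau}{t}/\binom\tau t\ge(\pi-t/\tau)^t\ge\pi^t/4$ and $\E[1/\pi]\le1/\nu$. By Jensen's inequality,
\begin{equation}\label{eq:sizeA}
\E\log\frac{|A|}{|A'|}\le t+O(\log t),\qquad\text{and also}\qquad\E\frac{|A|}{|A'|}=O_t(1).
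\end{equation}

We need two more properties. First, $(x_1,\dots,x_t,z)$ has density $O_t(1)$ with respect to the uniform measure on $A^{t+1}$, because $X$ lies in a uniformly random subset of $U$ of bounded size. So, up to a factor $O_t(1)$, we may bound expectations of non-negative functions as if these vertices were independent and uniform in $A$.

Second, the law of $(x_i,z)$ is supported on the edges of $U$ and has density at most $2+O(t^{-4})$ on $U^2$. This density is therefore within $O(t^{-4})$ in $L^1(U^2)$, and so within $O(t^{-2})$ in $L^2(U^2)$, of the density of a uniformly random edge of $U$. Since $c_S$ is symmetric and $U$ spans a tournament, the average of $c_S$ over the edges of $U$ is
\[
\big\|\E_{x\in U}G(x,\cdot)\big\|_2^2+O(1/|U|)=O_t(m^{-2}),
\]
by \eqref{eq:norm}. As $\|c_S\|_{L^2(U^2)}=O(t/m)$ by \eqref{eq:cov}, we conclude that
\begin{equation}\label{eq:own}
\E\,c_S(x_i,z)=O(1/(tm)).
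\end{equation}

\medskip\noindent\emph{Choosing $B'$ and $C'$.}
For $S\in\{B,C\}$ and $y\in S$ let
\[
F_S(y)=\prod_{i=1}^t\big(1+\theta_S(W(x_i,y)-q_S)\big),\qquad
\theta_B=\frac1{q_B},\qquad
\theta_C=\begin{cases}1/q_C&\text{in a right step,}\\ -f/((1-f)q_C)&\text{in a left step.}\end{cases}
\]
Then $F_S\ge0$ and $|\theta_S|\le3$, and $F_S$ is supported on the common out-neighbours of $X$ when $\theta_S=1/q_S$. Crucially, $\E\,\theta_C=0$.

By (a), $W-q_S$ differs from $G$ by $o(1)$ in $L^2(A\times S)$, so its operator norm is $o(1)$. Hence $\E_y\prod_{i\in I}(W(x_i,y)-q_S)$ has second moment $o(1)$ for each non-empty $I\subseteq[t]$. So there is an event $\mathcal G$ of probability $1-o(1)$, depending only on $X$, on which the following holds for both choices of $S$: for uniform $y\in S$, the law of $(W(x_i,y))_{i\le t}$ is within $o(1)$ of that of $t$ independent Bernoulli$(q_S)$ variables. On $\mathcal G$, the mean $\bar F_S$ of $F_S$ is $1+o(1)$. We condition on $\mathcal G$, which does not affect \eqref{eq:sizeA} and leaves $\E r=(f+o(1))t$.

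Independently for $S=B$ and $S=C$, pick $y^*\in S$ with probability proportional to $F_S$. Let $S'$ consist of the vertices of $S$ having the same number of in-neighbours in $X$ as $y^*$. This completes the step.

Condition on $X$ and the kind of step. There are at most $t+1$ possible sets $S'$, and each has probability $\frac{|S'|}{|S|}F_S(y^*)/\bar F_S$. Thus $\E\big[\frac{|S|}{|S'|}\bar F_S/F_S(y^*)\big]\le t+1$. This gives $\E[|S|/|S'|]=O_t(1)$ and, by Jensen's inequality,
\[
\E\log\frac{|S|}{|S'|}\le\log(t+1)+\E_{y\in S}\frac{F_S(y)}{\bar F_S}\log\frac{F_S(y)}{\bar F_S}=\log(t+1)+t\,\E[\phi\log\phi]+o(1),
\]
where $\phi=1+\theta_S(\omega-q_S)$ and $\omega$ is Bernoulli$(q_S)$. For $S=B$ we have $\E[\phi\log\phi]=\log(1/q_B)\le\beta$. For $S=C$, with $q=q_C$, its average over the two kinds of step is
\[
f\log\frac1q+(q-f)\log\frac{1-f/q}{1-f}+(1-q)\log\frac1{1-f}=H(f)-qH(f/q)\le\gamma .
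\]
Together with \eqref{eq:sizeA}, this shows that $\E[Z-m\Psi]\ge-O(\log t)$.

\medskip\noindent\emph{The change in the densities.}
We show that $\E\Psi\ge-O(1/m)$. The first three terms of \eqref{eq:split} are always at least $-2K/m$. The expectations of $G(A',S')$ and $G(B',C')$ equal those of
\[
\frac{\E_{y\in S}\,G(z,y)F_S(y)}{\bar F_S}\qquad\text{and}\qquad\frac{\E_{y\in B,\,y'\in C}\,F_B(y)G(y,y')F_C(y')}{\bar F_B\bar F_C}.
\]
By \eqref{eq:norm} the numerators have second moment $O_t(m^{-2})$. We may therefore drop the denominators and the conditioning on $\mathcal G$ at a cost of $o(1/m)$. Next, replace each $W(x_i,y)-q_S$ in $F_S$ by $G(x_i,y)$. This changes $F_S$ by a function of expected $L^2$ norm $o(1)$, so by the second bound in \eqref{eq:norm} it also costs $o(1/m)$. Now expand the products.

The first expression becomes the sum over $I\subseteq[t]$ of $\theta_S^{|I|}\E_yG(z,y)\prod_{i\in I}G(x_i,y)$. The term $I=\emptyset$ vanishes, and the $t$ terms with $|I|=1$ contribute $O(1/m)$ in total by \eqref{eq:own}. For $|I|\ge2$ and independent uniform vertices, the inner average has second moment $\E[(c_S^*)^{|I|+1}]=O_t(m^{-3})$ by \eqref{eq:cov}. So these terms contribute $o(1/m)$.

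The second expression becomes the sum over $I,J\subseteq[t]$ of $\theta_B^{|I|}\theta_C^{|J|}T_{I,J}$, where
\[
T_{I,J}=\E_{y\in B,\,y'\in C}\,G(y,y')\prod_{i\in I}G(x_i,y)\prod_{j\in J}G(x_j,y').
\]
We have $T_{\emptyset,\emptyset}=0$, and there are three other cases.
\begin{itemize}
\item Suppose $I\ne J$, say $i\in I\setminus J$. With the other vertices fixed, $T_{I,J}=(Gu)(x_i)$ for a function $u$ on $B$ with $\|u\|_2=O_t(1/m)$, by \eqref{eq:norm}. The bound on the operator norm gives $\E T_{I,J}^2=O_t(m^{-3})$.
\item Suppose $I=J$ and $|I|\ge2$. Put $\kappa=\E_{x\in A}G(x,y_1)G(x,y_2)G(x,y_1')G(x,y_2')$ for $y_1,y_2\in B$ and $y_1',y_2'\in C$. For independent uniform vertices,
\[
\E T_{I,I}^2=\E\big[G(y_1,y_1')G(y_2,y_2')\kappa^{|I|}\big]=O_t(\E\kappa^2)=O_t\big(\E[c_B^2c_C^2]\big)=O_t(m^{-4}).
\]
\item Suppose $I=J=\{i\}$. The term is $\theta_B\theta_Cg(x_i)$. Since $\E\,\theta_C=0$ and $g$ varies by $O(1/(tm))$ on $U$, these $t$ terms contribute $O(1/m)$ in total.
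\end{itemize}
Thus $\E\Psi\ge-O(1/m)$, and so $\E Z\ge-O(\log t)$. By Markov's inequality, $A',B',C'$ are $m^{-5}$-large with probability $1-O_t(m^{-5})$, and $Z$ is always at most $O_t(m)$. Hence some such outcome has $Z\ge-O(\log t)\ge-t/4$, provided $t$ is large.
\end{proof}

We now use these steps to construct a whole block. Besides $A,B,C$ we carry a fourth set $D$, the candidate set for $X_{i+3}$, which will only shrink by a constant factor. A \emph{frame} is a quadruple $(A,B,C,D)$ of disjoint non-empty sets. Its \emph{links} are the five pairs $(A,B)$, $(A,C)$, $(B,C)$, $(B,D)$, $(C,D)$, and it is \emph{$\xi$-regular} if all its links are.

\begin{lem}\label{lem:block}
For every $0<\eps<1/10$ there is $0<\xi<\eps/2$ such that for every $\xi'>0$ there is $\rho'>0$ for which the following holds for all large $m$. Let $(A_0,B_0,C_0,D_0)$ be a $\xi$-regular frame whose links have density at least $p+\eps$, with
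\[
|A_0|\ge2^{(1+2\eps)m},\qquad|B_0|\ge2^{(\beta+2\eps)m},\qquad|C_0|\ge2^{(\gamma+2\eps)m}.
\]
Then there are a transitive set $X\subseteq A_0$ with $|X|\ge(1-\eps)m$ and sets $\hat B\subseteq B_0$, $\hat C\subseteq C_0$, $\hat D\subseteq D_0$ such that
\begin{itemize}
\item $X\Rightarrow\hat B$, and the last $\lceil(f-\eps)m\rceil$ vertices of $X$ dominate $\hat C$;
\item $|\hat B|\ge2^{-(\beta+\eps)m}|B_0|$, $|\hat C|\ge2^{-(\gamma+\eps)m}|C_0|$ and $|\hat D|\ge\rho'|D_0|$;
\item $(\hat B,\hat C)$, $(\hat B,\hat D)$ and $(\hat C,\hat D)$ are $\xi'$-regular, and each has density at least that of the corresponding link minus $\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Put $M=5/\eps$ and $K=e^{2M}$, and take $t,\zeta$ from Lemma~\ref{lem:step}. Choose constants $K\ll K_1\ll K_2$, and then $\delta>0$ sufficiently small in terms of all of these. In this proof, constants in $O(\cdot)$ depend only on $\eps$. Let $i^*=\lceil10/\delta^2\rceil+1$ and $\xi_{i^*}=\delta^2$. For $i<i^*$ define $\rho_i=\rho(\xi_{i+1})$ and $\xi_i=\rho_i^3/2$. By slicing, $\rho_i^2$-large subsets of a $\xi_i$-regular pair form a $\xi_{i+1}$-regular pair. We take $\xi=\xi_0$.

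A \emph{state} of level $i\in\{0,\dots,i^*\}$ consists of a $\xi_i$-regular frame $(A,B,C,D)$ of subsets of $A_0,B_0,C_0,D_0$ with $|D|\ge\xi_0^i|D_0|$, together with disjoint transitive sets $L,R\subseteq A_0\setminus A$ of total size $s\le m$, such that
\begin{equation}\label{eq:state}
L\Rightarrow R,\qquad L\Rightarrow A\Rightarrow R,\qquad L\cup R\Rightarrow B,\qquad R\Rightarrow C.
\end{equation}
A state has nine \emph{coordinates} $u_j$. Five are the densities of its links minus their initial values, and the others are
\[
u_A=\frac{s-\log\frac{|A_0|}{|A|}}{m},\qquad u_B=\frac{\beta s-\log\frac{|B_0|}{|B|}}{m},\qquad u_C=\frac{\gamma s-\log\frac{|C_0|}{|C|}}{m},\qquad u_R=\frac{|R|-fs}{m}.
\]
All coordinates are at most $2$. Fix a state maximizing
\[
\Phi=\frac sm-\sum_je^{-Mu_j}-i\delta^2 .
\]
The initial frame with $L=R=\emptyset$ has $\Phi=-9$, so our state satisfies $\sum_je^{-Mu_j}+i\delta^2\le10$. Hence $i<i^*$, and $u_j\ge-\eps/2$ for all $j$. Put $w_j=Me^{-Mu_j}\in[1/K,10M]$. Raising a coordinate by $\Delta$ raises $\Phi$ by at least $\Delta/K$, while lowering it by $\Delta=O(\delta)$ lowers $\Phi$ by at most $K\Delta$.

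Call a vertex of $A\cup B\cup C$ \emph{typical} if, in each link containing its set, its density to or from the other side is at least the density of the link minus $\xi_i$. All but a $3\xi_i$ proportion of each of these three sets is typical. A subset of $A$, $B$ or $C$ is \emph{deep} if it is $2^{-3\delta m}$-large and consists of typical vertices. A subset of any of the four sets is \emph{shallow} if it is $\rho_i$-large. The \emph{excess} of a pair of subsets of a link is its density minus that of the link.

\begin{claim}\label{cl:one}
In any link, a deep subset of one side and a shallow subset of the other have excess at most $K_1\delta$.
\end{claim}

Suppose not. Then at least a $K_1\delta/2$ proportion of the vertices of the deep set individually have excess at least $K_1\delta/2$ with the shallow set. Apply Lemma~\ref{lem:reg}(b) with parameter $\xi_{i+1}$ and these vertices as the centre. As the sets $Y_j$, take the shallow set and the other sets of the frame that are linked to the centre. All sets except the centre are replaced by $\rho_i^2$-large subsets, so by slicing we obtain a state of level $i+1$. One coordinate has gone up by at least $K_1\delta/3$, and none has gone down by more than $4\delta$. As $K_1\gg K$, this contradicts the maximality of $\Phi$.

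\begin{claim}\label{cl:two}
In any link not involving $D$, two $2^{-2\delta m}$-large sets of typical vertices have excess at most $K_2\delta$.
\end{claim}

Suppose not, and use Lemma~\ref{lem:reg}(a) to pass to a $\xi_i$-regular pair of subsets with excess at least $K_2\delta-\xi_i$. Keep the other two sets of the frame as they are. By typicality, the other four links then have excess at least $-\xi_i$. Apply Lemma~\ref{lem:reg}(a) to the four sets, with parameter $\xi_{i+1}$ and weight $1$ on these four links. This gives a state of level $i+1$ in which their excesses sum to at least $-5\delta^2$. Each of these excesses is at most $K_1\delta$, by Claim~\ref{cl:one} or by regularity, so each is at least $-4K_1\delta$. The original pair still has excess at least $K_2\delta/2$, and $u_A,u_B,u_C$ have dropped by at most $3\delta$. As $K_2\gg K_1$, we have again increased $\Phi$, a contradiction.

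\begin{claim}\label{cl:full}
We have $s\ge(1-\eps)m$.
\end{claim}

Suppose not. An \emph{extension} consists of non-empty sets $A',B',C'$ of typical vertices of $A,B,C$, and disjoint transitive sets $L'\supseteq L$ and $R'\supseteq R$ in $A_0\setminus A'$ of total size $s'$, which satisfy \eqref{eq:state} and have \emph{cost}
\[
\chi=\frac1m\Big(s'-s+\log\frac{|A||B||C|}{|A'||B'||C'|}\Big)\le\delta .
\]
No regularity is required, and $s'\le m$ holds automatically. An extension has coordinates $u_j'$ defined as before, with $D$ unchanged. Put $\Gamma=(s'-s)/m+\sum w_j(u_j'-u_j)$, where the sum is over the seven coordinates not involving $D$. Fix an extension maximizing $\Gamma-\chi/10$.

Simply deleting the atypical vertices shows that this maximum is at least $-O(\delta^2)$. The coordinates $u_A,u_B,u_C,u_R$ change by $O(\delta)$, and the three densities go up by $O(\delta)$ at most, by Claim~\ref{cl:two}. Since $\Gamma\ge-O(\delta^2)$ and $w_j\ge1/K$, these densities also go down by $O(\delta)$ at most.

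First suppose that $\chi\ge\delta/2$, so that $\Gamma\ge\delta/20-O(\delta^2)$. The pairs $(B',D)$ and $(C',D)$ have excess at least $-\xi_i$. Apply Lemma~\ref{lem:reg}(a) to $(A',B',C',D)$ with parameter $\xi_{i+1}$ and weights $w_j/K$ on the five links. We obtain a state of level $i+1$ whose nine coordinates $u_j+\Delta_j$ satisfy
\[
\frac{s'-s}{m}+\sum_jw_j\Delta_j\ge\frac{\delta}{20}-O(\delta^2).
\]
By Claims~\ref{cl:one} and~\ref{cl:two}, every $\Delta_j$ is at most $O(\delta)$, and hence $|\Delta_j|=O(\delta)$ for all $j$. By Taylor's theorem, $\Phi$ has increased by at least $\delta/20-O(\delta^2)>0$, a contradiction.

Now suppose that $\chi<\delta/2$. We check that Lemma~\ref{lem:step} applies to $A',B',C'$, with the weights $w_j$ of their three links. These sets have size at least $2^{\eps m}\ge m^2$, and their densities are at least $p+\eps/2-O(\delta)\ge p$. By Claim~\ref{cl:two}, replacing one side of one of their pairs by a $\delta$-large subset raises its density by $O(\delta)$ at most. So the averages in (a) are $O(\delta)$, and thus at most $\zeta$. Passing to $m^{-5}$-large subsets gives another extension, so (b) follows from the maximality of $\Gamma-\chi/10$.

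Take the step given by the lemma for $(a_1,a_2,a_3,a_4)=(w_A+\frac1{10},\,w_B+\frac1{10},\,w_C+\frac1{10},\,w_R)$. Add its $t$ vertices to $L'$ if it is a left step, and to $R'$ if it is a right step. The result is again an extension, and $\Gamma-\chi/10$ has increased by
\[
\frac1m\Big(t+Z-\frac{(2+\beta+\gamma)t}{10}\Big)\ge\frac{t}{4m}>0 .
\]
This contradiction proves Claim~\ref{cl:full}.

\medskip
Let $X=L\cup R$. This set is transitive and ends with $R$, and $|R|\ge fs-\eps m/2\ge(f-\eps)m$. It remains to make the three pairs $\xi'$-regular, where we may assume $\xi'\le\delta$. Apply Lemma~\ref{lem:reg}(a) with parameter $\xi'\rho(\xi')/2$ to the typical vertices of $B$ and $C$. This gives a regular pair of deep sets $(B_1,C_1)$ with excess at least $-O(\delta)$.

The excess of $(B_1,v)$, averaged over $v\in D$, is at least $-\xi_i$. By Claim~\ref{cl:one}, it is larger than $K_1\delta$ for fewer than $\rho_i|D|$ vertices $v$. By Markov's inequality, it is therefore below $-3K_1\delta$ for at most a third of $D$. The same is true for $C_1$. Apply Lemma~\ref{lem:reg}(b) with parameter $\xi'$ to $B_1$ and $C_1$, taking as the centre the at least $|D|/3$ vertices which have excess at least $-3K_1\delta$ with both. By slicing, and since all $u_j\ge-\eps/2$, the resulting sets $\hat B,\hat C,\hat D$ are as required, with $\rho'=\rho(\xi')\xi_0^{i^*}/3$.
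\end{proof}

We can now join the blocks together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p=1/2$ we have $\gamma=H(0.3)-H(0.6)/2<0.3959$, and so $(1+\beta+\gamma)/(1+f)<1.843<\log3.589$. By continuity we can fix a small $\eps>0$ such that, for $p=1/2-6\eps$,
\[
\frac{1+\beta+\gamma+6\eps}{1+f-2\eps}<\log3.589 .
\]
Put $m=\lceil k/(1+f-2\eps)\rceil$ and $N=\lceil2^{(1+\beta+\gamma+6\eps)m}\rceil=O(3.589^k)$. Take $\xi$ from Lemma~\ref{lem:block}, let $\xi'=\xi\rho(\xi)/2$, and take the corresponding $\rho'\le1$. In the given tournament on $n$ vertices, Lemma~\ref{lem:chain} with parameter $\xi'\rho'$ gives sets $V_1,\dots,V_b$, where $b=\lfloor n/(K_0N)\rfloor$ and $K_0$ does not depend on $k$. If $n\le3.59^k$, then a single edge proves the theorem. So assume that $n>3.59^k$, in which case $b-5\ge n/3.59^k$ for large $k$.

For $i=1,\dots,b-3$ we construct a $\xi$-regular frame $(A_i,B_i,C_i,D_i)$ of subsets of $V_i,V_{i+1},V_{i+2},V_{i+3}$ with the following properties:
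\begin{itemize}
\item $|A_i|\ge2^{-(\beta+\gamma+4\eps)m}N$, $|B_i|\ge2^{-(\gamma+3\eps)m}N$, $|C_i|\ge2^{-\eps m}N$, and $D_i$ is $\rho(\xi)$-large in $V_{i+3}$;
\item the two links involving $D_i$ have density at least $1/2-\eps$, the links $(A_i,C_i)$ and $(B_i,C_i)$ have density at least $1/2-3\eps$, and $d(A_i,B_i)\ge1/2-5\eps$.
\end{itemize}
We start with $(V_1,V_2,V_3,V_4)$. For $i\le b-4$, the $i$-th frame satisfies the hypotheses of Lemma~\ref{lem:block}, which gives a block $X_i\subseteq A_i$ and sets $\hat B,\hat C,\hat D$. Put $A_{i+1}=\hat B$ and $C_{i+1}=\hat D$. Since $\hat C\subseteq V_{i+2}$, we have $d(\hat C,V_{i+4})\ge1/2-\xi'\rho'$. So Lemma~\ref{lem:reg}(a) gives $\rho(\xi)$-large sets $B_{i+1}\subseteq\hat C$ and $D_{i+1}\subseteq V_{i+4}$ forming a $\xi$-regular pair of density at least $1/2-\eps$. The other four links of the new frame are $\xi$-regular and have the stated densities by slicing. For $(C_{i+1},D_{i+1})$ we use here that both sets are $\rho'\rho(\xi)$-large in the regular pair $(V_{i+3},V_{i+4})$. The bounds on the sizes follow from Lemma~\ref{lem:block}, as $m$ is large.

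The blocks $X_1,\dots,X_{b-4}$ are disjoint and transitive, and each has at least $(1-\eps)m$ vertices. Moreover $X_i\Rightarrow X_{i+1}$, and the last $\lceil(f-\eps)m\rceil$ vertices of $X_i$ dominate $X_{i+2}$. List the blocks one after another, each in its transitive order, and let $v$ come at most $k$ places after $u\in X_i$. Since $2(1-\eps)m>k$, we have $v\in X_i\cup X_{i+1}\cup X_{i+2}$. If $v\in X_{i+2}$, then $u$ is among the last $k-(1-\eps)m\le(f-\eps)m$ vertices of $X_i$. In every case $u$ dominates $v$. We have thus found the $k$-th power of a path of length at least $b-5\ge n/3.59^k$.
\end{proof}

\begin{rem}
Optimizing $f$ only lowers the base to $3.5871\ldots$, so a substantial further gain needs a different structure. One would like to use much shorter blocks. But then most vertices have to dominate several candidate sets at once, and too few are left to provide the cancellation in Lemma~\ref{lem:step}. It remains open whether $\ell(n,k)\ge n/2^{(1+o(1))k}$, which would match the upper bound of \cite{ten}.
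\end{rem}

\end{document}
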